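\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumerate,hyperref}

\newcommand{\Aset}{\mathbb{A}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Order}{\mathrm{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[High-order persistence from a reduced action]
{High-order persistence of resonant caustics from a reduced action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the conditions of Koudjinan and Ram\'{\i}rez-Ros for high-order persistence of resonant caustics in deformed circles, and of their bounds for polynomial deformations. The reflection angle is the only unknown. One recurrence, which is always solvable, defines a reduced action. A caustic persists up to order $m$ exactly when this action is constant up to order $m$.
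\end{abstract}

\maketitle

\section{Introduction}

This note has two aims. One is to simplify the proof of the conditions found by Koudjinan and Ram\'{\i}rez-Ros~\cite{KR} for a resonant caustic of the circle to persist up to a given order. The other is to obtain all four cases of their theorem on polynomial deformations from a single rule about Fourier harmonics.

Every billiard trajectory in the unit circle with reflection angle $\pi\rho \in (0,\pi/2)$ is tangent to the concentric circle of radius $\cos(\pi\rho)$, the \emph{caustic} with \emph{rotation number} $\rho$. If $\rho = p/q$, these trajectories close after $q$ impacts and the caustic is called \emph{$p/q$-resonant}. Smooth tables with positive curvature have many caustics with Diophantine rotation numbers~\cite{Lazutkin}, but resonant caustics are easily destroyed. Ram\'{\i}rez-Ros~\cite{RR} found the first-order obstruction to their persistence in deformed circles. Obstructions of this kind underlie the local results on the Birkhoff conjecture in~\cite{ADK,KS}. Second-order obstructions were studied in~\cite{Zhang,KK}. All orders were treated in~\cite{KR}, partly in order to explain the numerical results of~\cite{MRT}.

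Let us fix the notation and recall the two theorems. Throughout, $\rho = p/q \in (0,1/2)$ is in lowest terms, and $\Gamma_\epsilon$ is a deformation of the unit circle whose support function is smooth in $(\psi,\epsilon)$ and has Taylor series
\begin{equation}
\label{eq:Support}
h(\psi;\epsilon) \asymp 1 + \sum_{k \ge 1} \epsilon^k h_k(\psi),
\qquad \psi \in \Tset = \Rset/2\pi\Zset.
\end{equation}
Roughly speaking, the caustic \emph{$\Order(\epsilon^m)$-persists} if its invariance equation can be solved with an error $\Order(\epsilon^{m+1})$. Definition~\ref{defi:Persistence} gives the exact meaning. We write $\hat{h}_{1,l}$ for the Fourier coefficients of $h_1$, and $\mu_{q\Zset^\star}$ for the projection onto the harmonics $\rme^{\rmi l t}$ such that $l$ is a nonzero multiple of $q$. We also set
\[
\nu_l(\rho) = \cot(\pi\rho) - l \cot(l\pi\rho), \qquad l \notin q\Zset.
\]
These are the factors of~\cite{KR}, where they are written with tangents.

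\begin{theorem}[Koudjinan and Ram\'{\i}rez-Ros]
\label{thm:Persistence}
The $p/q$-resonant caustic has the following properties under the deformation~\eqref{eq:Support}.
\begin{enumerate}[a)]
\item
$\Order(\epsilon)$-persistence is equivalent to $\mu_{q\Zset^\star}\{h_1\} = 0$.
\item
$\Order(\epsilon^2)$-persistence is equivalent to $\Order(\epsilon)$-persistence together with
\[
\mu_{q\Zset^\star}\{h_2 + \theta_1^2/2\} = 0, \quad \text{where} \quad
\theta_1(t) = \sum_{l \notin q\Zset \cup \{-1,1\}}
\nu_l(\rho) \hat{h}_{1,l} \rme^{\rmi l t}.
\]
\item
For $m \ge 3$, $\Order(\epsilon^m)$-persistence is equivalent to $\Order(\epsilon^{m-1})$-persistence together with $\mu_{q\Zset^\star}\{h_m + \zeta_m\} = 0$. The smooth $2\pi$-periodic function $\zeta_m$ is determined by $h_1,\ldots,h_{m-1}$ through the explicit formulas~\eqref{eq:Recurrence} and~\eqref{eq:Zeta}.
\end{enumerate}
\end{theorem}

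\begin{definition}
Let $n \ge 1$. The deformation is \emph{polynomial of degree $\le n$} if each $h_k$ is a trigonometric polynomial of degree $\le nk$. It is \emph{centrally symmetric} if $h(\psi+\pi;\epsilon) = h(\psi;\epsilon)$, and \emph{anti-centrally symmetric} if $h(\psi+\pi;\epsilon) = h(\psi;-\epsilon)$.
\end{definition}

\begin{theorem}[Koudjinan and Ram\'{\i}rez-Ros]
\label{thm:Polynomial}
Under a polynomial deformation $\Gamma_\epsilon$ of degree $\le n$, the $p/q$-resonant caustic $\Order(\epsilon^{\chi-1})$-persists, with
\[
\chi =
\begin{cases}
1 + 2\lceil (q-n)/2n \rceil & \text{if $\Gamma_\epsilon$ is anti-centrally symmetric, $q$ odd}, \\
2\lceil q/2n \rceil & \text{if $\Gamma_\epsilon$ is anti-centrally symmetric, $q$ even}, \\
\lceil 2q/n \rceil & \text{if $\Gamma_\epsilon$ is centrally symmetric, $q$ odd}, \\
\lceil q/n \rceil & \text{in all other cases}.
\end{cases}
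\]
\end{theorem}

The proof rests on a choice of unknown. The normal angle $\psi$ at the impact points is recovered from the reflection angle $\theta$ as $\psi = t + K\theta$, where $K$ is an explicit skew-symmetric combination of shifts. The action is then proportional to the orbit average of $h(t+K\theta)\sin\theta$, whose Hessian in $\theta$ at the circle is the scalar $-\sin(\pi\rho)$. So the action has a formal critical point for every deformation, whether or not the caustic persists. Its critical value $W = \sum_k \epsilon^k W_k(t)$ is the \emph{reduced action}, and $\Order(\epsilon^m)$-persistence means that $W_1,\ldots,W_m$ are constant. Theorem~\ref{thm:Persistence} follows by expanding $W$, and Theorem~\ref{thm:Polynomial} by listing the harmonics that $W_k$ can contain.

The argument in~\cite{KR} determines three unknown functions, solving two difference equations under a compatibility condition at each order. It obtains $\zeta_m$ as a primitive, after a separate proof that the obstruction has zero mean. It then derives Theorem~\ref{thm:Polynomial} from multi-index expansions by three inductions. Here there is no compatibility condition, the obstruction is the derivative of $W$, and no multi-index expansion is needed.

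Several ingredients come from earlier work. The setting and the operator notation are those of~\cite{KR}, which builds on the generating function $2h(\psi)\sin\theta$ of Bialy and Mironov~\cite{BM} and on the Lagrangian method of Levi and Moser~\cite{LM}. Our construction is a formal Lyapunov--Schmidt reduction, and $W$ is a variant of the subharmonic potential of~\cite{RR,PR}. Kaloshin and Zhang~\cite{KZ} split the invariance equation into resonant and nonresonant parts, relate the first part to the derivative of the action, and invert the difference operator by a finite sum. The first-order cotangent factors also appear in~\cite{KK}. Counting harmonics is the idea behind Theorem~\ref{thm:Polynomial} in~\cite{KR} too, and it is classical in the study of resonance tongues~\cite{Arnold,LZ}. What we add is the reduction in the variable $\theta$ and the shorter proofs that it allows. No result from these papers is assumed.

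Section~\ref{sec:Setting} defines persistence and eliminates all unknowns but $\theta$. Theorem~\ref{thm:Persistence} is proved in Section~\ref{sec:Action} and Theorem~\ref{thm:Polynomial} in Section~\ref{sec:Polynomial}. Section~\ref{sec:Complements}, which the proofs do not use, contains two complements and an open problem.

\section{Persistence in terms of the reflection angle}
\label{sec:Setting}

We first recall the billiard map and the notion of persistence. Then we introduce the operator $K$. The parameter $|\epsilon|$ is always as small as needed, and primes denote derivatives in the angular variable.

An oriented line has coordinates $(\varphi,\lambda) \in \Tset \times \Rset$ if its right normal is $\rme^{\rmi\varphi}$ and its equation is $x\cos\varphi + y\sin\varphi = \lambda$. The billiard map $f_\epsilon$ acts on the set $\Aset_\epsilon$ of lines that meet the interior of $\Gamma_\epsilon$. The point of $\Gamma_\epsilon$ with outer normal $\rme^{\rmi\psi}$ is
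\begin{equation}
\label{eq:Point}
z = \big(h(\psi) + \rmi h'(\psi)\big)\rme^{\rmi\psi}.
\end{equation}
At an impact at $z$ with reflection angle $\theta \in (0,\pi)$, the right normal of the line changes from $\rme^{\rmi(\psi-\theta)}$ to $\rme^{\rmi(\psi+\theta)}$. Set
\begin{equation}
\label{eq:QRS}
Q = h'(\psi)\sin\theta, \qquad R = h(\psi)\cos\theta, \qquad S = h(\psi)\sin\theta.
\end{equation}
Projecting $z$ onto the two normals gives
\begin{equation}
\label{eq:Map}
f_\epsilon(\psi-\theta, R-Q) = (\psi+\theta, R+Q).
\end{equation}

Let $\omega = 2\pi\rho$, $s = \sin(\omega/2) > 0$ and $c = \cos(\omega/2)$. The shift, sum, difference and average operators are
\[
\tau a(t) = a(t+\omega), \qquad \sigma = \tau + 1, \qquad
\delta = \tau - 1, \qquad \mu = \frac{1}{q}\sum_{j=0}^{q-1}\tau^j.
\]
On $2\pi$-periodic functions we have $\tau^q = 1$ and $\mu\tau = \tau\mu = \mu$, and $\mu$ is the projection onto the $q\Zset$-harmonics. If $\tau a = a$, then $\mu\{ab\} = a\,\mu b$, and in particular $\mu a = a$.

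A \emph{side function} is a smooth function $\varphi(t;\epsilon)$ such that $\varphi - t$ is $2\pi$-periodic in $t$, $\varphi' > 0$ and $\mu\{t-\varphi\} = \omega/2$. It determines a \emph{normal function} $\psi = \sigma\varphi/2$ and a \emph{reflection function} $\theta = \delta\varphi/2$, and hence the functions~\eqref{eq:QRS}. The following definition is the one in~\cite{KR}.

\begin{definition}
\label{defi:Persistence}
The $p/q$-resonant caustic \emph{$\Order(\epsilon^m)$-persists} if:
\begin{enumerate}
\item[{\rm ({\bf F})}]
some side function satisfies $\sigma Q - \delta R = \Order(\epsilon^{m+1})$;
\item[{\rm ({\bf P})}]
there are graphs with smooth parametrizations $\gamma_\epsilon: \Tset \to \Aset_\epsilon$ such that $f_\epsilon \circ \gamma_\epsilon - \tau\gamma_\epsilon = \big(0,\Order(\epsilon^{m+1})\big)$; and
\item[{\rm ({\bf A})}]
the action $2q\,\mu S$ of the side function equals $L(\epsilon) + \Order(\epsilon^{m+1})$ for some $L(\epsilon) > 0$ independent of $t$.
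\end{enumerate}
\end{definition}

Our main tool is the \emph{cotangent operator}, a discrete Hilbert transform:
\[
K = \sum_{j=1}^{q-1} \kappa_j \tau^j, \qquad \kappa_j = \frac{2j}{q} - 1.
\]

\begin{lemma}
\label{lem:K}
On $2\pi$-periodic functions,
\[
\delta K = K\delta = \sigma - 2\mu, \qquad
\mu K = K\mu = 0, \qquad
\mu\{a\,Kb\} = -\mu\{b\,Ka\}.
\]
In particular, $K$ annihilates constants, and $K\rme^{\rmi l t} = -\rmi\cot(l\pi\rho)\rme^{\rmi l t}$ for $l \notin q\Zset$.
\end{lemma}

\begin{proof}
In $\tau K - K$, the shifts $\tau$ and $\tau^q = 1$ have coefficient $1 - 2/q$, and all the others have coefficient $-2/q$. This is the first identity. The second follows from $\sum_j \kappa_j = 0$. The third follows from $\kappa_{q-j} = -\kappa_j$ and $\mu\{a\,\tau^j b\} = \mu\{b\,\tau^{q-j}a\}$. By the first identity, $K$ multiplies $\rme^{\rmi l t}$ by $(\rme^{\rmi l\omega}+1)/(\rme^{\rmi l\omega}-1)$ when $l \notin q\Zset$.
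\end{proof}

\begin{lemma}
\label{lem:Unknown}
For any side function, $\mu\theta = \omega/2$ and $\psi = t + K\theta$. Conversely, any smooth $2\pi$-periodic function $\theta = \omega/2 + \Order(\epsilon)$ with $\mu\theta = \omega/2$ is the reflection function of a side function.
\end{lemma}

\begin{proof}
Write $\varphi = t - \omega/2 + u$, so that $\mu u = 0$ and $\theta = \omega/2 + \delta u/2$. Then $\mu\theta = \omega/2$ and $K\theta = \sigma u/2 = \psi - t$. Conversely, $\varphi = t + K\theta - \theta$ satisfies $\varphi' = 1 + \Order(\epsilon)$, $\mu\{t-\varphi\} = \omega/2$ and $\delta\varphi = \omega + (\sigma - 2\mu - \delta)\theta = 2\theta$.
\end{proof}

\section{The reduced action of a deformed circle}
\label{sec:Action}

We now construct the reduced action, show that it decides persistence, and deduce Theorem~\ref{thm:Persistence}.

We work with formal power series in $\epsilon$ whose coefficients are smooth $2\pi$-periodic functions of $t$, and we replace smooth functions by their Taylor series. The coefficient of $\epsilon^k$ in $a$ is $[a]_k$, and $a_{<k}$ is the sum of the terms of order less than $k$. We call a series $\theta$ \emph{admissible} if $\theta = \omega/2 + \Order(\epsilon)$ and $\mu\theta = \omega/2$. In that case~\eqref{eq:QRS}, with $\psi = t + K\theta$, defines series $Q(\theta)$, $R(\theta)$ and $S(\theta)$ through Taylor's formulas
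\begin{equation}
\label{eq:Taylor}
g(\psi) = \sum_{j \ge 0} \frac{(K\theta)^j}{j!} g^{(j)}(t), \qquad
\cos\theta + \rmi\sin\theta =
\rme^{\rmi\omega/2} \sum_{j \ge 0} \frac{\rmi^j(\theta - \omega/2)^j}{j!},
\end{equation}
where $g = h$ or $g = h'$. Both sums are finite at each order. Set
\[
G(\theta) = R - \mu R - KQ.
\]
Lemma~\ref{lem:K} splits the error in Condition~({\bf F}) into a resonant and a nonresonant part:
\begin{equation}
\label{eq:Splitting}
\sigma Q - \delta R = 2\mu Q - \delta G, \qquad \mu G = 0.
\end{equation}
It also shows that $G$ is the gradient of $\mu S$. That is,
\begin{equation}
\label{eq:Gradient}
\mu\{Q\,K\eta + R\eta\} = \mu\{(R - KQ)\eta\} = \mu\{G\eta\}
\qquad \text{whenever } \mu\eta = 0.
\end{equation}

\begin{lemma}
\label{lem:Critical}
The recurrence
\begin{equation}
\label{eq:Recurrence}
\theta_k = \frac{1}{s}\big[G(\Theta_{<k})\big]_k, \qquad k \ge 1,
\end{equation}
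defines an admissible series $\Theta = \omega/2 + \sum_{k \ge 1}\epsilon^k\theta_k$ such that $G(\Theta) = 0$, and $\theta_k$ depends only on $h_1,\ldots,h_k$. If $\theta$ is admissible and $G(\theta) = \Order(\epsilon^{m+1})$, then $\theta = \Theta + \Order(\epsilon^{m+1})$.
\end{lemma}

\begin{proof}
Let $\theta$ be admissible and $k \ge 1$. Since $h = 1 + \Order(\epsilon)$, passing from $\theta_{<k}$ to $\theta$ changes $h(\psi)$ and $h'(\psi)$ only by $\Order(\epsilon^{k+1})$. At order $k$, only the changes in $\sin\theta$ and $\cos\theta$ matter, so
\begin{equation}
\label{eq:Triangular}
\big[(Q,R,S)(\theta)\big]_k =
\big[(Q,R,S)(\theta_{<k})\big]_k + (0,-s,c)\,[\theta]_k.
\end{equation}
As $\mu[\theta]_k = 0$, we get $[G(\theta)]_k = [G(\theta_{<k})]_k - s[\theta]_k$. Also $[G(\theta)]_0 = 0$. Hence $G(\theta) = \Order(\epsilon^{m+1})$ if and only if the coefficients of $\theta$ obey~\eqref{eq:Recurrence} for $1 \le k \le m$. The recurrence preserves admissibility because $\mu G = 0$, and its $k$-th step involves no $h_j$ with $j > k$.
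\end{proof}

We define the \emph{reduced action} as
\[
W = \mu\{S(\Theta)\} = s + \sum_{k \ge 1}\epsilon^k W_k(t).
\]
The chain rule gives $S(\Theta)' = Q + Q\,K\Theta' + R\,\Theta'$. Since $\mu\Theta' = 0$ and $G(\Theta) = 0$, identity~\eqref{eq:Gradient} yields
\begin{equation}
\label{eq:Derivative}
W' = \mu\{Q(\Theta)\}.
\end{equation}

\begin{proposition}
\label{prop:Criterion}
The $p/q$-resonant caustic $\Order(\epsilon^m)$-persists if and only if $W_1,\ldots,W_m$ are constant.
\end{proposition}

\begin{proof}
Suppose that a side function satisfies~({\bf F}). Since $\varphi' > 0$, we have $0 < \theta < \pi$. At $\epsilon = 0$, Condition~({\bf F}) reads $\tau\cos\theta = \cos\theta$, so $\tau\theta = \theta$ and $\theta = \mu\theta = \omega/2$ there. By Lemma~\ref{lem:Unknown}, $\theta$ is admissible and $\psi = t + K\theta$. Applying $\mu$ to~\eqref{eq:Splitting} gives $\mu Q = \Order(\epsilon^{m+1})$, and then $\delta G = \Order(\epsilon^{m+1})$. The coefficients of $G$ up to order $m$ are thus equal to their averages, which vanish. So $\theta = \Theta + \Order(\epsilon^{m+1})$ by Lemma~\ref{lem:Critical}, and $W' = \Order(\epsilon^{m+1})$ by~\eqref{eq:Derivative}.

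Conversely, suppose that $W' = \Order(\epsilon^{m+1})$. Lemma~\ref{lem:Unknown} provides a side function $\varphi$ with reflection function $\Theta_{<m+1}$. Up to errors $\Order(\epsilon^{m+1})$, it has $G = 0$, $\mu Q = W' = 0$ and $\mu S = W$. This gives~({\bf F}) by~\eqref{eq:Splitting}, and~({\bf A}) with $L = 2qW_{<m+1}$. Finally, $\gamma_\epsilon = (\varphi, R-Q)$ parametrizes a graph in $\Aset_\epsilon$, and~\eqref{eq:Map} gives $f_\epsilon \circ \gamma_\epsilon - \tau\gamma_\epsilon = (0,\sigma Q - \delta R)$. So~({\bf P}) holds too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Persistence}]
For $m \ge 1$, set
\begin{equation}
\label{eq:Zeta}
\zeta_m = \frac{1}{s}
\big[h_{<m}(t + K\Theta_{<m})\,\sin\Theta_{<m}\big]_m.
\end{equation}
This smooth $2\pi$-periodic function depends only on $h_1,\ldots,h_{m-1}$. By~\eqref{eq:Triangular} we have $[S(\Theta)]_m = sh_m + s\zeta_m + c\theta_m$. Since $\mu\theta_m = 0$,
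\[
W_m = s\,\mu\{h_m + \zeta_m\}.
\]
Thus $W_m$ is constant if and only if $\mu_{q\Zset^\star}\{h_m + \zeta_m\} = 0$. Proposition~\ref{prop:Criterion} now gives~c), and also~a) because $\zeta_1 = 0$.

To get~b), we write out the first step of~\eqref{eq:Recurrence}:
\[
\theta_1 = \frac{c}{s}(h_1 - \mu h_1) - Kh_1'.
\]
By Lemma~\ref{lem:K} and $\nu_{\pm 1}(\rho) = 0$, this is the function in the statement. Formula~\eqref{eq:Zeta} gives $\zeta_2 = h_1'\,K\theta_1 + (c/s)h_1\theta_1 - \theta_1^2/2$. The skew-symmetry of $K$ and $\mu\theta_1 = 0$ imply
\[
\mu\zeta_2 =
\mu\Big\{\Big(\frac{c}{s}h_1 - Kh_1'\Big)\theta_1\Big\} - \mu\{\theta_1^2/2\} =
\mu\{\theta_1^2/2\}.
\qedhere
\]
\end{proof}

\begin{remark}
Only $\mu_{q\Zset^\star}\{\zeta_m\}$ matters in Theorem~\ref{thm:Persistence}. If the caustic $\Order(\epsilon^{m-1})$-persists, the theorem determines this projection, since $h_m$ is arbitrary. So it is the same for~\eqref{eq:Zeta} as for the function $\zeta_m$ of~\cite{KR}.
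\end{remark}

\section{Harmonics of polynomial deformations}
\label{sec:Polynomial}

We treat degrees and symmetries at once, by means of a selection rule that holds for any smooth deformation.

\begin{proposition}
\label{prop:Selection}
Let $\Lambda_0 = \{0\},\Lambda_1,\Lambda_2,\ldots$ be subsets of $\Zset$ with $\Lambda_j + \Lambda_k \subset \Lambda_{j+k}$. If each $h_k$ has only $\Lambda_k$-harmonics, then each $W_k$ has only $(\Lambda_k \cap q\Zset)$-harmonics.
\end{proposition}

\begin{proof}
The series whose $k$-th coefficient has only $\Lambda_k$-harmonics for all $k$ form an algebra $\mathcal{A}$, which contains $h$ and the constants. It is closed under differentiation in $t$, under sums that are finite at each order, and under $\tau$, hence under $\mu$ and $K$. By~\eqref{eq:Taylor}, $G(\theta)$ and $S(\theta)$ belong to $\mathcal{A}$ for every admissible $\theta \in \mathcal{A}$. Starting from $\Theta_{<1} = \omega/2$, recurrence~\eqref{eq:Recurrence} therefore never leaves $\mathcal{A}$. So $\Theta \in \mathcal{A}$ and $S(\Theta) \in \mathcal{A}$, and $\mu$ keeps only the $q\Zset$-harmonics of $S(\Theta)$.
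\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Polynomial}]
Let $\Lambda_k$ be the set of integers $l$ with $|l| \le nk$. In the centrally symmetric case we also require $l$ to be even. In the anti-centrally symmetric case, where $h_k(\psi+\pi) = (-1)^k h_k(\psi)$, we require instead that $l \equiv k \pmod 2$. Proposition~\ref{prop:Selection} applies to each choice. So, if $W_k$ is not constant, then $\Lambda_k$ contains a nonzero multiple $l$ of $q$. By Proposition~\ref{prop:Criterion}, it suffices to deduce that $k \ge \chi$.
\begin{itemize}
\item
In all cases $q \le |l| \le nk$, so $k \ge \lceil q/n \rceil$.
\item
In the centrally symmetric case with $q$ odd, $l$ is an even multiple of $q$, so $k \ge \lceil 2q/n \rceil$.
\item
In the anti-centrally symmetric case, $\chi$ is the least integer $\ge q/n$ with the parity of $q$. If $k$ has that parity, then $k \ge \chi$. Otherwise, $q$ and its multiple $l$ have different parities, so $q$ is odd while $l$ and $k$ are even. Then $2q \le nk$, and the odd number $k-1$ is at least $k/2 \ge q/n$. Hence $k - 1 \ge \chi$.
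\qedhere
\end{itemize}
\end{proof}

\section{Complements and an open problem}
\label{sec:Complements}

We end with two by-products of the method and a question that it does not settle.

\subsection{Half of the recurrence suffices}

Taylor's formula and~\eqref{eq:Gradient}, applied at $\Theta$ with $\eta = \Theta_{<k} - \Theta$, give
\[
\mu\{S(\Theta_{<k})\} = W + \Order(\epsilon^{2k}).
\]
So the condition of order $m$ needs only the coefficients $\theta_j$ with $j \le m/2$. For instance, with $\psi_1 = K\theta_1$, one may replace $\zeta_3$ in Theorem~\ref{thm:Persistence} by
\[
h_2'\psi_1 + \frac{h_1''\psi_1^2 - h_1\theta_1^2}{2} +
\frac{c}{s}\Big(h_2 + h_1'\psi_1 - \frac{\theta_1^2}{6}\Big)\theta_1.
\]

\subsection{Deformations in Cartesian coordinates}

Let $\Gamma_\epsilon$ be given near the unit circle by $x^2 + y^2 = P(x,y;\epsilon)$, where $P \asymp 1 + \sum_{k \ge 1}\epsilon^k P_k$ is smooth and each $P_k$ is a polynomial of degree $\le nk$. Then $\Gamma_\epsilon$ is polynomial of degree $\le n$. This is stated in~\cite{KR}, and proved there for $P = 1 + \epsilon P_1$. In general,~\eqref{eq:Point} gives
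\[
2(h-1) = \sum_{k \ge 1}\epsilon^k
P_k(h\cos\psi - h'\sin\psi,\, h\sin\psi + h'\cos\psi) - (h-1)^2 - (h')^2.
\]
The coefficient of $\epsilon^m$ on the right does not change if $h$ is replaced by $h_{<m}$. The algebra $\mathcal{A}$ associated with $\Lambda_k = \{l : |l| \le nk\}$ contains $\epsilon^k\cos^i\psi\sin^j\psi$ for $i + j \le nk$. So $h_{<m} \in \mathcal{A}$ implies that $h_m$ has degree $\le nm$, and the claim follows by induction.

\subsection{The exact order of breakup}

The exponents in Theorem~\ref{thm:Polynomial} cannot be raised in general. Take $h = 1 + \epsilon^\chi\cos(l\psi)$, with $l = 2q$ in the third case and $l = q$ in the others. This deformation is polynomial of degree $\le n$, it has the assumed symmetry, if any, and $W_\chi = s\cos(lt)$. For the particular curves $x^2 + y^2 = 1 - \epsilon y^n$ with $n \ge 3$, the computations in~\cite{MRT} suggest that $W_\chi$ is never constant. This question is raised in~\cite{KR}, and we leave it open.

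\end{document}
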